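\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\xhdr}[1]{{\vspace{2mm}\noindent\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\feas}{\mathcal{F}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Wel}{\mathsf{Wel}}
\newcommand{\ivv}{\bar{\phi}}
\newcommand{\iR}{\bar{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\given}{\,|\,}

\begin{document}

\title{Sharp Bounds on the Ratio of Revenue to Welfare\\ under General Feasibility Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By what factor can the optimal welfare exceed the optimal revenue in a
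single-parameter environment with $n$ independent agents and an arbitrary
feasibility constraint? Kleinberg and Yuan bounded this factor by
$96c\sqrt n$ when no agent's value can exceed $c$ times her monopoly revenue.
We show that the worst case is $\Theta(\sqrt n+\log c)$. For hyper-regular
distributions whose mean is at most $c$ times the monopoly revenue, and whose
support may be unbounded, it is $\Theta(\sqrt n+c)$. In both cases we
determine it up to a factor $1+o(1)$ when $n$ and $c$ grow, at any relative
rate.

Two further results are exact for every $n$. For monotone hazard rate
distributions, the smallest possible revenue-to-welfare ratio is
$n^ne^{-n}/n!$. For i.i.d.\ uniform values, the public project has the
smallest ratio among all feasibility constraints, which answers a question of
Kleinberg and Yuan.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller who cannot turn away individual customers may keep only a small part
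of the value she creates. How small can that part be? Kleinberg and
Yuan~\cite{KY} studied this question for $n$ agents with independent private
values and a set system $\feas\subseteq 2^{[n]}$ listing the groups that can
be served. Write $\Rev$ for the expected revenue of the optimal mechanism and
$\Wel$ for the expected welfare of the efficient allocation. We call
$\Wel/\Rev$, the reciprocal of the revenue-to-welfare ratio, the \emph{gap}
of the environment.

Let $\rho$ be the monopoly revenue from a single agent with value $v$. In the
terminology of~\cite{KY}, her distribution is \emph{$c$-bounded} if
$\E v\le c\rho$, and \emph{strongly $c$-bounded} if $v\le c\rho$ almost
surely. The main theorem of~\cite{KY} bounds the gap by $96c\sqrt n$ for
strongly $c$-bounded distributions and arbitrary $\feas$. It gives the same
bound for $c$-bounded distributions in a \emph{public project}, where
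$\feas=\{\emptyset,[n]\}$. A second theorem bounds the gap by $c$ when
$\feas$ is downward-closed and the distributions are $c$-bounded and
hyper-regular.

The bound $96c\sqrt n$ multiplies two losses, one due to the seller's
inability to exclude agents and one due to the tails of their distributions.
We show that for arbitrary constraints these losses only add, once the tails
are measured in the following way.

\begin{definition}\label{def:tail}
A distribution is \emph{$\Lambda$-tail-bounded} if, for every $q\in[0,1]$,
the contribution of its top $q$ fraction to its mean is at most $\Lambda$
times the largest revenue obtainable by selling with probability at most $q$.
\end{definition}

The definition is restated as a formula in~\eqref{eq:tail}. It involves no
regularity assumption. Throughout the paper we assume that
$\emptyset\in\feas$, as the proofs in~\cite{KY} also do; a seller who must
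always serve everyone may earn nothing.

\begin{theorem}\label{thm:main}
If all distributions are $\Lambda$-tail-bounded and every feasible set has at
most $k\ge 1$ members, then
\[
\Wel\le\bigl(\sqrt{2\pi k}+\ln k+4\Lambda\bigr)\,\Rev .
\]
One may take $\Lambda=1+\ln c$ for strongly $c$-bounded distributions, and
$\Lambda=c$ for $c$-bounded hyper-regular distributions. For all $n\ge1$ and
$c\ge e$, the worst-case gaps of these two classes with $n$ agents are
$\Theta(\sqrt n+\log c)$ and $\Theta(\sqrt n+c)$, respectively.
\end{theorem}

The leading constants can also be determined. With $\Phi$ denoting the
standard normal distribution function, put
\[
Q(n,\Lambda)=\min_{x\ge0}\,\max\left\{\frac{\sqrt n}{\Phi'(x)},\ \frac{\Lambda}{\Phi(x)}\right\}.
\]

\begin{theorem}\label{thm:asym}
As $n\to\infty$, every environment with $n$ agents and $\Lambda$-tail-bounded
distributions has gap at most $(1+o(1))Q(n,\Lambda)$, uniformly in $\Lambda$.
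Moreover, for $c=c(n)$ the worst-case gap equals
\begin{enumerate}
\item $(1+o(1))\,Q(n,\ln c)$ for strongly $c$-bounded distributions, if $c\to\infty$;
\item $(1+o(1))\,Q(n,c)$ for $c$-bounded hyper-regular distributions, if $c\ge e$.
\end{enumerate}
\end{theorem}

We have $Q(n,\Lambda)=\sqrt{2\pi n}$ whenever $\Lambda\le\sqrt{\pi n/2}$, so
up to this threshold heavier tails cost nothing to first order. When
$\Lambda/\sqrt n\to\infty$ we have $Q(n,\Lambda)\sim\Lambda$.

Our next two results hold with no asymptotic error. Let
$\kappa_n=n^ne^{-n}/n!$, so that $\kappa_1=1/e$ and
$\kappa_n\sim1/\sqrt{2\pi n}$.

\begin{theorem}\label{thm:mhr}
If $\feas$ is arbitrary and the $n$ agents have monotone hazard rate (MHR)
distributions, then $\Rev\ge\kappa_n\Wel$. Equality holds for a public
project with i.i.d.\ exponential values. If every feasible set has at most
$k$ members, the gap is also at most $1/\kappa_k+1$.
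\end{theorem}

\begin{theorem}\label{thm:uniform}
For $n$ agents with i.i.d.\ uniform $[0,1]$ values, the public project
minimizes the revenue-to-welfare ratio over all feasibility constraints. The
same is true for i.i.d.\ values from any generalized Pareto distribution with
finite mean.
\end{theorem}

Kleinberg and Yuan proved the uniform case up to a factor of $2$, and asked
in a footnote to their Section~3 whether it holds exactly. In
Section~\ref{sec:dc} we also show that tail-boundedness characterizes the
distributions with bounded gap in downward-closed environments, and that for
$c$-bounded public projects the constant $96$ can be replaced by the optimal
$\sqrt{\pi/2}+o(1)$. We do not determine the coefficient of $\sqrt n$ for
strongly $c$-bounded distributions with $c$ fixed, nor whether the term $+1$
in Theorem~\ref{thm:mhr} is needed.

The proofs rest on three ideas. First, subtracting the mean from each value
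reduces an arbitrary constraint to a public project, at an additive cost of
$\Lambda\cdot\Rev$. Second, for a public project we serve the agents when the
product of their quantiles is small. This rule draws revenue from a whole
range of points on each revenue curve, whereas the analysis in~\cite{KY} uses
only the curve's maximum. Third, for the exact results we use a stopping rule
to extract from the true values a second value profile that is independent of
the decision to serve.

\xhdr{Related work.}
To our knowledge, the bound of~\cite{KY} was the best available for general
feasibility constraints. More is known when agents can be excluded.
Dhangwatnotai, Roughgarden and Yan~\cite{DRY} proved the tight ratio $1/e$
for MHR distributions in downward-closed environments. Cole and
Rao~\cite{CR} and Schweizer and Szech~\cite{SS} obtained analogous bounds for
strongly regular distributions, and Feng and Jin~\cite{FJ} did so for
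quasi-MHR distributions. The proofs in~\cite{DRY,CR} go through a
single-agent inequality comparing revenue and welfare above a threshold.
Definition~\ref{def:tail} is an ironed form of that inequality.

The difficulty of financing a public good in a large population is
classical; see Mailath and Postlewaite~\cite{MP}. Xi and Xie~\cite{XX} study
the asymptotics of mechanisms that compare a sum of transformed values with a
threshold. Gopalan, Nisan and Roughgarden~\cite{GNR} relate the revenue of
public projects to Chow parameters of Boolean functions. For i.i.d.\
summands, Mattner~\cite{Mattner} found the optimal constant in the inequality
for mean absolute deviations on which the public project bound of~\cite{KY}
rests.

Several of our tools are standard. Lemma~\ref{lem:compare} is a basic
property of the increasing convex order~\cite{ShSh}. The product of quantiles
is Fisher's statistic for combining independent tests~\cite{Fisher}.
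Separating a distribution into a body and a rare tail is a familiar step in
revenue bounds, for example in the work of Li and Yao~\cite{LY}.

\section{Preliminaries}
\label{sec:prelims}

\xhdr{Single-parameter environments.}
The values $v_1,\dots,v_n$ are independent and non-negative, with finite
means $\mu_1,\dots,\mu_n$. Agents are risk-neutral with quasi-linear
utilities, and mechanisms are truthful and individually rational. For
$z\in\R^n$ define
\[
W(z)=\max_{S\in\feas}\ \sum_{i\in S}z_i ,
\]
so that $\Wel=\E\,W(v)$. The function $W$ is convex, subadditive and
positively homogeneous. It is non-negative because $\emptyset\in\feas$. We
write $a^+=\max\{a,0\}$.

\xhdr{Probability distributions.}
Let $V_i(q)=\sup\{p:\Pr(v_i\ge p)\ge q\}$ for $q\in(0,1]$. We represent the
values as $v_i=V_i(u_i)$, where the \emph{quantiles} $u_i$ are independent
and uniform on $(0,1)$. The variables $X_i=\ln(1/u_i)$ are then independent
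standard exponentials.

The \emph{revenue curve} is $R_i(q)=qV_i(q)$, with $R_i(0)=0$. Its least
concave majorant $\iR_i$ is continuous and non-negative, and $\iR_i(0)=0$.
The monopoly revenue is $\rho_i=\max_q\iR_i(q)$. The largest revenue from
selling with probability at most $q$ is
\[
R_i^*(q)=\max_{q'\le q}\iR_i(q')=\int_0^q\iR_i'(u)^+\,du ,
\]
which is concave and non-decreasing in $q$. Thus agent $i$'s distribution is
$\Lambda$-tail-bounded exactly when
\begin{equation}\label{eq:tail}
\int_0^qV_i(u)\,du\le\Lambda R_i^*(q)\qquad\text{for all }q\in[0,1].
\end{equation}

A distribution $F$ with density $f$ on an interval has virtual valuation
function $\phi(x)=x-(1-F(x))/f(x)$. It is \emph{regular} if $\phi$ is
non-decreasing, in which case $\iR=R$ and $R'(q)=\phi(V(q))$. It is
\emph{hyper-regular}~\cite{KY} if $\phi(x)/x$ is non-decreasing as well. It
is \emph{MHR} if $f/(1-F)$ is non-decreasing.

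The \emph{generalized Pareto} distribution of shape $\xi<1$ is given, up to
scale, by $\Pr(w>x)=(1+\xi x)^{-1/\xi}$ for $x\ge0$ with $1+\xi x>0$. The
case $\xi=-1$ is uniform on $[0,1]$, and $\xi=0$ is understood as the
standard exponential. Its mean is $\mu=1/(1-\xi)$, and $\phi(x)=x/\mu-1$.
Conditionally on $w>\tau\ge0$, the excess $w-\tau$ is distributed as
$\sigma(\tau)w$, where $\sigma(\tau)=1+\xi\tau$.

\xhdr{Myerson's theorem.}
The \emph{ironed virtual value} of agent $i$ is the random variable
$\ivv_i=\iR_i'(u_i)$. We use Myerson's theorem~\cite{Myerson} in its quantile
form; see~\cite{Hartline}, and~\cite{MS} for distributions without densities.

\begin{lemma}[Myerson]\label{lem:myerson}
$\Rev=\E\,W(\ivv_1,\dots,\ivv_n)$.
\end{lemma}

In particular, \emph{any} rule that selects a feasible set $S$, monotone or
not, has expected virtual surplus $\E\sum_{i\in S}\ivv_i$ at most $\Rev$. If
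the other quantiles are fixed and the rule serves agent $i$ exactly when
$q<u_i\le q'$, then her contribution is $\iR_i(q')-\iR_i(q)$.

\section{Warm-up: Uniform and generalized Pareto distributions}
\label{sec:uniform}

We begin with Theorem~\ref{thm:uniform}. Its proof introduces a construction
that is used again in Section~\ref{sec:mhr}.

Let $w_1,\dots,w_n$ be i.i.d.\ generalized Pareto variables, fix $t>0$, and
let $g=\one\{w_1+\dots+w_n>t\}$. Inspect the agents in a uniformly random
order, and stop at the first agent whose variable takes the running sum above
$t$. Call that agent and all later agents \emph{active}. If $g=0$, nobody is
active. The \emph{offset} $\tau_i$ of the first active agent is $t$ minus the
sum of the variables before her. The other active agents have offset $0$. By
symmetry, the measure
\[
\nu(A)=\Pr(i\text{ is active and }\tau_i\in A)
\]
does not depend on $i$.

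\begin{lemma}\label{lem:stop}
Suppose that $\ivv_i=\psi_i(w_i)$ for each $i$. Then $\Rev\ge\E\,W(Z)$, where
\[
Z_i=C_i+\int\psi_i\bigl(\tau+\sigma(\tau)w_i'\bigr)\,d\nu(\tau),
\]
the vector $w'$ has the same distribution as $w$, and the constant $C_i$ is
such that $\E Z_i=\E[g\ivv_i]$. Furthermore,
\begin{equation}\label{eq:overshoot}
n\,\E[w_1]\int\sigma\,d\nu=\E(w_1+\dots+w_n-t)^+ .
\end{equation}
\end{lemma}

\begin{proof}
Let the history $H$ consist of the order, the set of active agents, and the
variables of the inactive agents. It determines $g$ and the offsets. Given
$H$, the variables of the active agents are independent, and each has the law
of $w_i$ conditioned on $w_i>\tau_i$. Set $w_i'=(w_i-\tau_i)/\sigma(\tau_i)$
if $i$ is active, and let $w'_i$ be a fresh independent sample otherwise.
Then $w'$ has the same distribution as $w$ and is independent of $H$.

Define $Z_i=\E[g\ivv_i\given w']$. The variable
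$g\ivv_i\one\{i\text{ inactive}\}$ is a function of $H$, so it contributes a
constant $C_i$. When $i$ is active, $g=1$ and
$w_i=\tau_i+\sigma(\tau_i)w_i'$, which contributes the integral in the
statement. Since $W\ge0$, Jensen's inequality gives
\[
\Rev=\E\,W(\ivv)\ge\E\,W(g\ivv)\ge\E\,W(Z).
\]
Finally, $\sum_{i\text{ active}}\sigma(\tau_i)w_i'=(w_1+\dots+w_n-t)^+$.
Taking expectations yields~\eqref{eq:overshoot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\mu$ be the common mean. Apply Lemma~\ref{lem:stop} with $w=v$,
$\psi_i(x)=x/\mu-1$ and $t=n\mu$. The public project has welfare $n\mu$ and
optimal revenue
\[
P=\E\Bigl(\sum_i\ivv_i\Bigr)^+=\frac1\mu\,\E\Bigl(\sum_iv_i-t\Bigr)^+ .
\]
By~\eqref{eq:overshoot}, $\int\sigma\,d\nu=P/n$, so $Z_i$ is an affine
function of $w_i'$ with slope $P/(n\mu)$. By symmetry its mean is
$\E[g\ivv_i]=P/n$. Its intercept is therefore zero, that is,
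$Z=\frac{P}{n\mu}w'$. For every feasibility constraint we conclude that
\[
\Rev\ge\frac{P}{n\mu}\,\E\,W(w')=\frac{P}{n\mu}\,\Wel.\qedhere
\]
\end{proof}

\section{Arbitrary feasibility constraints}
\label{sec:gen}

This section proves Theorems~\ref{thm:main} and~\ref{thm:asym}. We reduce the
problem to public projects, bound their gap, and then refine the argument and
match it with examples.

\subsection{A reduction to public projects}

\begin{lemma}\label{lem:compare}
Let $a_i,b_i$ be integrable functions on $(0,1)$. Suppose that each $a_i$ is
non-increasing and $\int_0^qa_i\le\int_0^qb_i$ for all $q\in[0,1]$. Then
\[
\E\,W(a_1(u_1),\dots,a_n(u_n))\le\E\,W(b_1(u_1),\dots,b_n(u_n)).
\]
\end{lemma}

\begin{proof}
Replace $a_i$ by $b_i$ one coordinate at a time. With the other coordinates
fixed, $W(z)$ is either constant in $z_i$ or a constant plus
$(z_i-\theta)^+$. If $q=\Pr(a_i(u_i)>\theta)$, then
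\[
\E(a_i(u_i)-\theta)^+=\int_0^q(a_i-\theta)\le\int_0^q(b_i-\theta)\le\E(b_i(u_i)-\theta)^+.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:center}
Let $Y_i=a_i(u_i)$, where $a_i$ is non-negative and non-increasing and
$\int_0^qa_i\le\Lambda R_i^*(q)$ for all $q$. Then
$\E\,W(Y)\le W(\E Y)+\Lambda\Rev$. In particular, $\Lambda$-tail-bounded
distributions satisfy
\begin{equation}\label{eq:center}
\Wel\le W(\mu_1,\dots,\mu_n)+\Lambda\Rev .
\end{equation}
\end{lemma}

\begin{proof}
Since $\iR_i$ is concave and non-negative, $\iR_i(q)\ge(1-q)\iR_i(q')$
whenever $q'\le q$. Also $\E Y_i\ge\int_0^qa_i$. Hence
\[
\int_0^q(a_i-\E Y_i)\le(1-q)\int_0^qa_i\le\Lambda(1-q)R_i^*(q)\le\Lambda\iR_i(q).
\]
Lemma~\ref{lem:compare} gives $\E\,W(Y-\E Y)\le\E\,W(\Lambda\ivv)=\Lambda\Rev$.
The claim follows from the subadditivity of $W$.
\end{proof}

Next we check that both classes considered in~\cite{KY} are tail-bounded. The
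second part uses the same Chebyshev-type argument as~\cite[Section~5]{KY}.

\begin{lemma}\label{lem:classes}
A strongly $c$-bounded distribution is $(1+\ln c)$-tail-bounded. A
$c$-bounded hyper-regular distribution is $c$-tail-bounded.
\end{lemma}

\begin{proof}
We may assume that the value is not identically zero, so $c\ge1$. Fix $q>0$
and let $r=R^*(q)$. By concavity, $r\ge q\rho$. In the strongly $c$-bounded
case, every $u\le q$ satisfies $V(u)\le c\rho\le cr/q$ and $V(u)\le r/u$.
Thus
\[
\int_0^qV\le\int_0^{q/c}\frac{cr}{q}\,du+\int_{q/c}^q\frac ru\,du=(1+\ln c)\,r .
\]
In the hyper-regular case, $R'(u)^+/V(u)$ is non-increasing in $u$. Its
average over $(0,q)$ with weight $V$ is therefore at least its average over
$(0,1)$ with that weight. This says that
$r/\int_0^qV\ge\rho/\E v\ge1/c$.
\end{proof}

\subsection{The product-of-quantiles rule}

To use~\eqref{eq:center}, we must bound the expected value of a single
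feasible set. Let $\gamma_j(z)=z^{j-1}e^{-z}/(j-1)!$ for $z\ge0$, and
$\gamma_j(z)=0$ for $z<0$. This is the density of a sum of $j$ independent
standard exponentials.

\begin{lemma}\label{lem:fisher}
Let $S$ be a set of $j\ge2$ agents, let $t\in\R$, and let
$g=\one\{\sum_{l\in S}X_l>t\}$. For each $i\in S$,
\[
\E[g\ivv_i]\ge\int_0^\infty R_i(e^{-y})\,\gamma_{j-1}(t-y)\,dy .
\]
\end{lemma}

\begin{proof}
Condition on $\theta=t-\sum_{l\in S\setminus\{i\}}X_l$, which has density
$\gamma_{j-1}(t-y)$ at $y$. The conditional expectation of $g\ivv_i$ is
$\iR_i(e^{-\theta^+})$. This is non-negative, and it is at least
$R_i(e^{-\theta})$ when $\theta\ge0$.
\end{proof}

\begin{proposition}\label{prop:pub}
If the distributions are $\Lambda$-tail-bounded and $S\in\feas$ has $j\ge1$
members, then
\[
\sum_{i\in S}\mu_i\le\bigl(\sqrt{2\pi j}+\ln j+e\Lambda\bigr)\,\Rev .
\]
\end{proposition}

\begin{proof}
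If $S=\{i\}$, then $\mu_i\le\Lambda\rho_i\le\Lambda\Rev$. Assume $j\ge2$, and
put $G(y)=\sum_{i\in S}R_i(e^{-y})$. The substitution $u=e^{-y}$ shows that
\begin{equation}\label{eq:G}
\int_s^\infty G(y)\,dy=\sum_{i\in S}\int_0^{e^{-s}}V_i(u)\,du\qquad(s\ge0).
\end{equation}
In particular $\sum_{i\in S}\mu_i=\int_0^\infty G$. We split this integral at
$s=\ln j$.

\emph{The body.} Write $\gamma=\gamma_{j-1}$, let $\Gamma$ be its
distribution function, and let $M=j-2$ be its mode. Serving $S$ when
$\sum_{i\in S}X_i>t$, and nobody otherwise, shows by Lemma~\ref{lem:fisher}
that
\begin{equation}\label{eq:kernel}
\int_0^\infty G(y)\gamma(t-y)\,dy\le\Rev\qquad\text{for every }t .
\end{equation}
Because $\gamma$ is log-concave, $\Gamma/\gamma$ is non-decreasing and
$(1-\Gamma)/\gamma$ is non-increasing where $\gamma>0$~\cite{BB}. Hence, for
$0\le y\le s$,
\begin{align*}
1&=\Gamma(M-y)+\int_M^{M+s}\gamma(t-y)\,dt+\bigl(1-\Gamma(M+s-y)\bigr)\\
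&\le\frac{\Gamma(M)}{\gamma(M)}\,\gamma(M-y)+\int_M^{M+s}\gamma(t-y)\,dt
+\frac{1-\Gamma(M)}{\gamma(M)}\,\gamma(M+s-y).
\end{align*}
Multiply by $G(y)$, integrate over $[0,s]$, and apply~\eqref{eq:kernel} to
each term. The result is
\[
\int_0^sG\le\Bigl(\frac1{\gamma(M)}+s\Bigr)\Rev\le\bigl(\sqrt{2\pi j}+\ln j\bigr)\Rev .
\]
The last step holds because $\gamma(M)=1$ when $M=0$, while for $M\ge1$
Stirling's formula gives
$1/\gamma(M)\le\sqrt{2\pi M}\,e^{1/(12M)}\le\sqrt{2\pi j}$.

\emph{The tail.} Choose $q_i\le1/j$ with $\iR_i(q_i)=R_i^*(1/j)$. Serve $S$
if $u_i\le q_i$ for some $i\in S$, and serve nobody otherwise. With
probability at least $(1-1/j)^{j-1}\ge1/e$, no member of $S$ other than $i$
triggers service, and then $i$ contributes $\iR_i(q_i)$. Otherwise she
contributes $\iR_i(1)\ge0$. Thus $\sum_{i\in S}R_i^*(1/j)\le e\Rev$.
By~\eqref{eq:G} and~\eqref{eq:tail}, $\int_s^\infty G\le e\Lambda\Rev$.
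\end{proof}

The upper bounds in Theorem~\ref{thm:main} now follow
from~\eqref{eq:center}, Proposition~\ref{prop:pub} and
Lemma~\ref{lem:classes}, since $e+1<4$.

\subsection{The asymptotically sharp bound}

The preceding proof used separate rules for the body and the tail. For the
sharp bound we collect both kinds of revenue with one rule.

\begin{proposition}\label{prop:asym}
Fix $x\ge0$. Every environment with $n$ agents and $\Lambda$-tail-bounded
distributions satisfies
\[
\Wel\le(1+o(1))\max\left\{\frac{\sqrt n}{\Phi'(x)},\frac{\Lambda}{\Phi(x)}\right\}\Rev ,
\]
where the $o(1)$ term depends only on $n$ and $x$.
\end{proposition}

\begin{proof}
Let $n$ be large, and set $\eps=n^{-3}$, $L=3\ln n$ and $t=n+x\sqrt n$. Agents
who belong to no feasible set may be given value zero. Put $r_i=R_i^*(\eps)$
and $r=\sum_ir_i$. Let $q_i\le\eps$ be the smallest quantile with
$\iR_i(q_i)=r_i$. For each $i$ with $q_i>0$, fix a feasible set $S_i$
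containing $i$.

\emph{Welfare.} Let $a_i(u)=V_i(\max\{u,\eps\})$ and $Y_i=a_i(u_i)$. Since
$v_i\le Y_i+v_i\one\{u_i<\eps\}$, condition~\eqref{eq:tail} gives
$\Wel\le\E\,W(Y)+\Lambda r$. For $q\le\eps$ we have
$\int_0^qa_i=(q/\eps)R_i(\eps)\le R_i^*(q)$. For $q>\eps$ we have
\[
\int_0^qa_i=R_i(\eps)+\int_\eps^q\frac{R_i(u)}u\,du\le(1+L)R_i^*(q).
\]
So Lemma~\ref{lem:center} applies to $Y$ with parameter $1+L$. Let
$S\in\feas$ attain the maximum in $W(\E Y)$, and put
$B=\sum_{i\in S}\int_0^LR_i(e^{-y})\,dy$. Then $W(\E Y)\le B+r$, and
\begin{equation}\label{eq:asym-wel}
\Wel\le B+(\Lambda+1)r+(1+L)\Rev .
\end{equation}

\emph{Revenue.} Call agent $i$ \emph{high} if $u_i\le q_i$. Consider the
following rule, which serves nobody in the cases not listed.
\begin{enumerate}
\item[(a)] If $i$ is the only high agent, serve $S_i$.
\item[(b)] If no agent is high and $\sum_{l=1}^n\min\{X_l,L\}\ge t$, serve $S$.
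\end{enumerate}
On the event that only $i$ is high, agent $i$ contributes at least
$(1-n\eps)r_i$ to the expected virtual surplus. Each other $j\in S_i$
contributes
$q_i(\iR_j(1)-r_j)\prod_{l\ne i,j}(1-q_l)\ge-\eps r_j$. Summing over $i$,
case (a) contributes at least $(1-2n\eps)r$.

For case (b), fix $i\in S$. Put $T=\sum_{l\ne i}X_l$ and
$\theta=t-\sum_{l\ne i}\min\{X_l,L\}$. Let $A$ be the event that
$\theta\le L$ and no agent other than $i$ is high. Case (b) occurs exactly
when $A$ holds and $q_i<u_i\le e^{-\theta^+}$. On $A$ we have
$e^{-\theta^+}\ge\eps\ge q_i$, so agent $i$ contributes
\begin{equation}\label{eq:caseb}
\E\bigl[\one_A\,\iR_i(e^{-\theta^+})\bigr]-r_i\Pr(A).
\end{equation}
By the central limit theorem, $\Pr(A)\le\Pr(T\ge t-L)=1-\Phi(x)+o(1)$.

In the first term of~\eqref{eq:caseb}, keep only the event that
$T\in[t-L,t]$ and $X_l<L$ for all $l\ne i$. This event is contained in $A$,
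and on it $\theta=t-T$. For $z\in[t-L,t]$, $l\neq i$ and $n$ large,
\[
\Pr(X_l\ge L\given T=z)=(1-L/z)^{n-2}\le n^{-2}.
\]
Given $T=z$, all these $X_l$ are therefore below $L$ with probability at
least $1-1/n$. By Stirling's formula,
$\gamma_{n-1}(z)=(1+o(1))\Phi'(x)/\sqrt n$ uniformly for $z\in[t-L,t]$. Hence
the first term of~\eqref{eq:caseb} is at least
\[
(1-o(1))\frac{\Phi'(x)}{\sqrt n}\int_0^LR_i(e^{-y})\,dy .
\]
Summing over $i\in S$, adding case (a), and using $\Phi(x)\ge\frac12$, we
obtain
\begin{equation}\label{eq:asym-rev}
\Rev\ge(1-o(1))\left(\frac{\Phi'(x)}{\sqrt n}\,B+\Phi(x)\,r\right).
\end{equation}
The proposition follows from~\eqref{eq:asym-wel} and~\eqref{eq:asym-rev},
because the remaining terms $1/\Phi(x)$ and $1+L$ are $o(\sqrt n)$.
\end{proof}

\subsection{Matching examples}
\label{sec:examples}

For each of the two classes we use a \emph{light} and a \emph{heavy}
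distribution. Assume $c\ge e$.

\xhdr{Hyper-regular distributions.}
The light distribution is the standard exponential. It is hyper-regular and
$e$-bounded, with $\ivv=X-1$. A public project with $n$ such agents has
\begin{equation}\label{eq:exp}
\Wel=n,\qquad\Rev=\int_n^\infty(z-n)\gamma_n(z)\,dz=n\gamma_n(n)=n\kappa_n ,
\end{equation}
so its gap is $1/\kappa_n\ge\sqrt{2\pi n}$. For $c>e$, the heavy distribution
has $V(q)=q^{-\xi}-1$, where $\xi\in(0,1)$ solves $(1-\xi)^{-1/\xi}=c$. Its
virtual valuation function is $\phi(v)=(1-\xi)v-\xi$, so it is hyper-regular.
It has $\rho=\xi(1-\xi)^{(1-\xi)/\xi}$ and mean $\xi/(1-\xi)=c\rho$. As
$c\to\infty$ we have $\rho\to1$, and the mean is $(1+o(1))c$.

\xhdr{Strongly bounded distributions.}
The light value is $\min\{X,c/e\}$ with $X$ standard exponential. It has
$\rho=1/e$, so it is strongly $c$-bounded, and its mean is $1-e^{-c/e}$. Its
ironed virtual value is $X-1$ if $X<c/e$ and $c/e$ otherwise. This is the
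conditional expectation of $X-1$ given the value. By Jensen's inequality,
replacing exponential agents by these agents cannot increase $\Rev$. The
heavy distribution has $V(q)=\min\{c-1,\,1/q-1\}$. It has $\rho=1-1/c$, so it
is strongly $c$-bounded, and its mean is $\ln c$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
In either class, a public project with $n$ light agents has gap at least
$(1-1/e)\sqrt{2\pi n}$. If $\feas=\{\emptyset,\{1\}\}$ and agent $1$ is heavy,
the gap is at least $\ln c$ in the strongly bounded class and equals $c$ in
the hyper-regular class. (In the latter class, for $c=e$, use a light agent.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Write $Q(n,\Lambda)=\sqrt n\,\Psi(\Lambda/\sqrt n)$, where
$\Psi(\ell)=\min_{x\ge0}\max\{1/\Phi'(x),\ell/\Phi(x)\}$ is a $2$-Lipschitz
function. The minimizer is $x_\ell=0$ if $\ell\le\sqrt{\pi/2}$. Otherwise it
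is the unique $x_\ell>0$ with $\Phi(x_\ell)=\ell\Phi'(x_\ell)$. In both cases
\begin{equation}\label{eq:Psi}
\Psi(\ell)=\frac1{\Phi'(x_\ell)}=\frac{1+\ell x_\ell}{x_\ell\Phi(x_\ell)+\Phi'(x_\ell)} .
\end{equation}
By passing to subsequences, it suffices to prove each assertion when
$\Lambda/\sqrt n$ tends to a limit $\ell\in[0,\infty]$. Then
$Q(n,\Lambda)\sim\sqrt n\,\Psi(\ell)$ if $\ell<\infty$, and
$Q(n,\Lambda)\sim\Lambda$ if $\ell=\infty$.

For the upper bound, apply Proposition~\ref{prop:asym} with $x=x_\ell$ if
$\ell<\infty$, and with an arbitrarily large fixed $x$ if $\ell=\infty$. By
Lemma~\ref{lem:classes} this covers both classes, since
$Q(n,1+\ln c)\le Q(n,\ln c)+2$.

For the lower bound, let $\Lambda$ be $\ln c$ or $c$ according to the class.
The light agents have mean $1-o(1)$. If $\ell\le\sqrt{\pi/2}$, a public
project with $n$ light agents suffices by~\eqref{eq:exp}. Otherwise
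$\Lambda\to\infty$, and the heavy distribution has mean $(1+o(1))\Lambda$.
Fix $x>0$, and take a public project with $n-1$ light agents and one heavy
agent whose value is multiplied by $a=x\sqrt n$. Its welfare is
$(1+o(1))(n+a\Lambda)$.

Let $U$ be the total virtual value of the light agents, and let $\ivv$ be
that of the heavy agent before scaling. For both heavy distributions,
$\ivv\ge-1$ and $\E\ivv=R(1)=0$. Therefore
\[
\Rev=\E(U+a\ivv)^+\le\E(U-a)^++a\,\E(\ivv+1)=\E\max\{U,a\}.
\]
By Jensen's inequality we may replace $U$ here by $\sum_{i<n}(X_i-1)$. After
division by $\sqrt n$, this sum is bounded in $L^2$ and converges in
distribution to a standard normal. So
$\Rev\le(1+o(1))\sqrt n\,(x\Phi(x)+\Phi'(x))$, and the gap is at least
\[
(1-o(1))\,\frac{\sqrt n+x\Lambda}{x\Phi(x)+\Phi'(x)} .
\]
If $\ell<\infty$, take $x=x_\ell$ and use~\eqref{eq:Psi}. If $\ell=\infty$,
take $x$ arbitrarily large.
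\end{proof}

\section{Monotone hazard rate distributions}
\label{sec:mhr}

In this section all distributions are MHR. Put $h_i(y)=V_i(e^{-y})$, so that
$v_i=h_i(X_i)$. The function $h_i$ is the inverse of the convex cumulative
hazard rate. It is therefore concave, as well as non-negative and
non-decreasing. Write $\ivv_i=\psi_i(X_i)$, and let $X$ denote a standard
exponential variable. By memorylessness,
\begin{equation}\label{eq:memoryless}
\E\,\psi_i(s+X)=\E[\ivv_i\given X_i>s]=e^sR_i(e^{-s})=h_i(s)\qquad(s\ge0).
\end{equation}
We write $\mu=(\mu_1,\dots,\mu_n)$, $D=v-\mu$, and $p_j(t)=e^{-t}t^j/j!$.
Note that $\kappa_j=p_j(j)=\max_{t\ge0}p_j(t)$. Since
$\kappa_{j+1}/\kappa_j=(1+1/j)^j/e$, the sequence $\kappa_j$ decreases and the
sequence $j\kappa_j$ increases.

\subsection{The exact bound for public projects}

\begin{lemma}\label{lem:mhr-mean}
Let $S$ be a set of $j\ge1$ agents, let $0<t\le j$, and let
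$g=\one\{\sum_{l\in S}X_l>t\}$. Then $\E[g\ivv_i]\ge p_j(t)\mu_i$ for every
$i\in S$. Consequently, if all feasible sets have at most $k$ members, then
\begin{equation}\label{eq:mhr-mean}
\Rev\ge\kappa_kW(\mu).
\end{equation}
\end{lemma}

\begin{proof}
Write $X_i=TB$, where $T=\sum_{l\in S}X_l$. The variables $T$ and $B$ are
independent, and for $j\ge2$ the density of $B$ is $(j-1)(1-b)^{j-2}$ on
$[0,1]$. Lemma~\ref{lem:fisher} gives
\[
\E[g\ivv_i]\ge e^{-t}\int_0^th_i(y)\frac{(t-y)^{j-2}}{(j-2)!}\,dy
=\frac{e^{-t}t^{j-1}}{(j-1)!}\,\E\,h_i(tB).
\]
For $j=1$ we have $B=1$, and the first and last expressions are equal. Since
$h_i$ is concave and non-negative, $h_i(tB)\ge(t/j)h_i(jB)$. Jensen's
inequality in $T$ gives $\E\,h_i(jB)\ge\E\,h_i(TB)=\mu_i$. This proves the
first claim. For~\eqref{eq:mhr-mean}, let $S$ attain the maximum in $W(\mu)$,
take $t=|S|$, and serve $S$ when $g=1$.
\end{proof}

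\subsection{The exact bound for arbitrary constraints}

We now use the stopping rule of Section~\ref{sec:uniform} to recover the
means $\mu$ and the fluctuations $D$ at the same time. Define
\[
\beta_n(t)=\frac1n\sum_{j=0}^{n-1}(n-j)\,p_j(t).
\]
At $t=n$ we have $jp_j(n)=np_{j-1}(n)$, so the sum telescopes and
$\beta_n(n)=p_{n-1}(n)=\kappa_n$.

\begin{lemma}\label{lem:mhr-stop}
If $0<t\le n$ and $\beta_n(t)\ge1/n$, then
$\Rev\ge\E\,W\bigl(p_n(t)\mu+\beta_n(t)D\bigr)$.
\end{lemma}

\begin{proof}
Abbreviate $p=p_n(t)$ and $\beta=\beta_n(t)$. Apply Lemma~\ref{lem:stop} with
$w_i=X_i$, for which $\sigma\equiv1$. The running sums are the first $n$
points of a Poisson process of rate one. If this process has $N$ points in
$[0,t]$, then $(n-N)^+$ agents are active. Hence $\nu$ has total mass $\beta$.

At most one agent has a positive offset. An offset larger than $y\ge0$
requires that $y<t$ and that the process have no point in $[t-y,t]$. Thus
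\[
\nu\bigl((y,\infty)\bigr)\le e^{-y}/n\le\beta e^{-y},
\]
so the probability measure $\nu/\beta$ is stochastically dominated by the law
of $X$.

Fix $s\ge0$. By concavity, $h_i(\tau+s)-h_i(\tau)$ is non-increasing in
$\tau$. Using~\eqref{eq:memoryless} for the first line, and
Lemma~\ref{lem:mhr-mean} with this domination for the second, we get
\begin{align*}
\E[Z_i\given w_i'>s]
&=\E Z_i+\int\bigl(h_i(\tau+s)-h_i(\tau)\bigr)\,d\nu(\tau)\\
&\ge p\mu_i+\beta\,\E\bigl[h_i(X+s)-h_i(X)\bigr]\\
&=\E[p\mu_i+\beta D_i\given X_i>s].
\end{align*}
Regard $Z_i$ as a function of the uniform variable $e^{-w_i'}$, and
$p\mu_i+\beta D_i$ as a non-increasing function of $u_i$. Multiplied by
$q=e^{-s}$, the last display is the hypothesis of Lemma~\ref{lem:compare}.
Therefore $\Rev\ge\E\,W(Z)\ge\E\,W(p\mu+\beta D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mhr}]
Suppose that $n\ge7$. Then $n\kappa_n\ge7\kappa_7>1.04$, so
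Lemma~\ref{lem:mhr-stop} applies with $t=n$ and gives
\[
\Rev\ge\E\,W(\kappa_n\mu+\kappa_nD)=\kappa_n\Wel .
\]
For $n\le6$ the same lemma is used with a smaller $t$; the calculation is in
Appendix~\ref{app:small}. Equality for exponential values was shown
in~\eqref{eq:exp}.

For the last assertion, note that a non-negative concave function on
$[0,\infty)$ is subadditive. Hence
$\E[D_i\given X_i>s]=\E[h_i(s+X)-h_i(X)]\le h_i(s)=\E[\ivv_i\given X_i>s]$.
Lemma~\ref{lem:compare} gives $\E\,W(D)\le\Rev$. With~\eqref{eq:mhr-mean},
this yields $\Wel\le W(\mu)+\E\,W(D)\le(1/\kappa_k+1)\Rev$.
\end{proof}

\section{The role of tail-boundedness}
\label{sec:dc}

\subsection{A characterization for downward-closed environments}

By Lemma~\ref{lem:classes}, the next proposition contains the bound $c$
of~\cite{KY} for hyper-regular distributions. It also gives the bound
$1+\ln c$ for strongly $c$-bounded distributions, regular or not.

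\begin{proposition}\label{prop:dc}
If $\feas$ is downward-closed and the distributions are
$\Lambda$-tail-bounded, the gap is at most $\Lambda$. Conversely, if every
single-item auction with i.i.d.\ values from a given distribution has gap at
most $\Lambda$, that distribution is $4\Lambda$-tail-bounded.
\end{proposition}

\begin{proof}
By~\eqref{eq:tail} and Lemma~\ref{lem:compare},
$\Wel\le\Lambda\,\E\,W(\ivv_1^+,\dots,\ivv_n^+)$. For downward-closed $\feas$
the right side equals $\Lambda\Rev$.

For the converse, fix $q\in(0,1]$ and take $n=\lceil1/q\rceil\le2/q$ agents.
With probability at least $1-1/e$, some agent has $u_i\le q$. Giving the item
to the first such agent shows that $\Wel\ge(1-1/e)q^{-1}\int_0^qV$. A
symmetric optimal auction serves each agent with probability at most
$1/n\le q$, so $\Rev\le nR^*(q)\le2R^*(q)/q$. The claim follows because
$2/(1-1/e)<4$.
\end{proof}

\subsection{Ratio for distributions that are only $c$-bounded}

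The hypotheses of Theorem~\ref{thm:main} cannot be weakened to
$c$-boundedness, even for regular distributions. For $0<\alpha<1$ let
$\eta(q)=\alpha q^{\alpha-1}$, which has integral $1$. For $c>1$, the
distribution with $V=1+(c-1)\eta$ has a concave revenue curve, mean $c$ and
$\rho\ge1$. A single-item auction with $n$ such agents has
$\Rev\le1+n(c-1)\alpha$, while
\[
\Wel=1+(c-1)\int_0^1\eta(q)\,n(1-q)^{n-1}\,dq .
\]
As $\alpha\to0$, its gap tends to $1+(c-1)n$.

For $c$-bounded public projects, the product form of the bound in~\cite{KY}
is correct, and we can identify its constant.

\begin{proposition}\label{prop:cbounded}
For $c\ge1$, the worst-case gap of a public project with $n$ agents and
$c$-bounded distributions is $(1+o(1))\,c\sqrt{\pi n/2}$ as $n\to\infty$,
uniformly in $c$.
\end{proposition}

\begin{proof}
We use Platonov's local limit theorem (see~\cite{Pitman}). If $N$ is a sum of
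independent Bernoulli variables with variance $s^2>0$, then
$|s\Pr(N=j)-\Phi'((j-\E N)/s)|\le C/s$ for all integers $j$, where $C$ is an
absolute constant.

Choose $q_i$ with $\iR_i(q_i)=\rho_i$, and put $I_i=\one\{u_i\le q_i\}$. Let
$K$ be the number of heads in $\lceil\sqrt n\rceil$ independent fair coin
tosses, and let $t=\lfloor\E(K+\sum_iI_i)\rfloor$. Serve everyone when
$K+\sum_iI_i>t$. Given $N_i=K+\sum_{l\ne i}I_l$, agent $i$ contributes
$\rho_i$ if $N_i=t$, and a non-negative amount otherwise. The mean of $N_i$
is within $1$ of $t$, and its variance lies between $\sqrt n/4$ and
$(n+\sqrt n)/4$. Hence $\Pr(N_i=t)\ge(1-o(1))\sqrt{2/(\pi n)}$. Since
$\Wel\le c\sum_i\rho_i$, the upper bound follows.

For the lower bound take $V(q)=\one\{q\le\frac12\}+\frac{c-1}2\eta(q)$. This
distribution has mean $c/2$ and $\rho\ge\frac12$, and
$\iR(q)\le\min\{q,1-q\}+\frac{c-1}2\alpha q^\alpha$. By
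Lemma~\ref{lem:compare}, $\Rev\le\E(\sum_i\eps_i)^++n(c-1)\alpha/2$, where
the $\eps_i$ are independent uniform signs. The first term is asymptotic to
$\sqrt{n/(2\pi)}$, and $\Wel=cn/2$. Letting $\alpha\to0$ completes the proof.
\end{proof}

\appendix

\section{Appendix: Proof of Theorem~\ref{thm:mhr} for $n\le6$}
\label{app:small}

Let $m=W(\mu)$ and $\Delta=\Wel-m$. If $[n]\in\feas$, then $\Delta=0$ and the
claim is~\eqref{eq:mhr-mean}. This settles $n=1$, as the case
$\feas=\{\emptyset\}$ is trivial. So assume that $2\le n\le6$ and
$[n]\notin\feas$. Then~\eqref{eq:mhr-mean} gives $\Rev\ge\kappa_{n-1}m$. Put
\[
\delta=\frac{\kappa_{n-1}}{\kappa_n}-1=e\Bigl(1-\frac1n\Bigr)^{n-1}-1 .
\]
If $\Delta\le\delta m$, then $\kappa_n\Wel\le\kappa_{n-1}m\le\Rev$, as
required.

Suppose now that $\Delta>\delta m$. Choose $t$ from the table below, and let
$p=p_n(t)$ and $\beta=\beta_n(t)$. The entries come from evaluating the
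defining formulas and rounding in the indicated direction.
\[
\begin{array}{c|c|c|c|c|c|c}
n&t&p\ge&\beta\ge&\delta\ge&p+\beta\delta\ge&\kappa_{n-1}\le\\\hline
2&1  &0.1839&0.5518&0.3591&0.3820&0.3679\\
3&2.3&0.2033&0.3423&0.2081&0.2745&0.2707\\
4&3.5&0.1888&0.2558&0.1467&0.2263&0.2241\\
5&4.5&0.1708&0.2240&0.1134&0.1962&0.1954\\
6&5.7&0.1593&0.1841&0.0924&0.1763&0.1755
\end{array}
\]
In each row $\beta\ge1/n$, $\ \beta\ge\kappa_{n-1}\ge\kappa_n\ge p$, and
$p+\beta\delta\ge\kappa_{n-1}$.

The function $\omega(a)=\E\,W(\mu+aD)$ is convex, with $\omega(0)=m$ and
$\omega(1)=m+\Delta$. Hence $\omega(a)\ge m+a\Delta$ for $a\ge1$. By
Lemma~\ref{lem:mhr-stop},
\begin{align*}
\Rev\ge p\,\omega(\beta/p)\ge pm+\beta\Delta
&=(p+\beta\delta)m+\beta(\Delta-\delta m)\\
&\ge\kappa_n(1+\delta)m+\kappa_n(\Delta-\delta m)=\kappa_n\Wel .
\end{align*}
This completes the proof of Theorem~\ref{thm:mhr}.\qed

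\end{document}
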